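\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\title{The limiting move-to-front search-cost through a coupling with independent objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera and Fontbona found the limit, for long lists, of the transient
search-cost of the move-to-front rule when the empirical law of the request
rates converges. We give a short proof of their result under its original
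hypotheses. The list is sorted by one number per object, and we couple these
numbers with an i.i.d.\ sequence. The ordinary law of large numbers then
gives the equilibrium and out-of-equilibrium parts of the search-cost
together, for the exchangeable and both monotone initial orderings. We also
correct the two monotone formulas, which need an extra factor when the
limiting law of the rates has a positive atom.

\medskip\noindent
\textit{AMS subject classifications.} Primary 60B10, 68W40; secondary 68P10.

\noindent
\textit{Key words and phrases.} Move-to-front rule, search-cost, coupling,
law of large numbers.
\end{abstract}

\section{Introduction}

This note concerns the search-cost of the move-to-front (MtF) Markov chain.
A list holds $n$ objects, which are requested independently with
probabilities proportional to weights $w_1^{(n)},\ldots,w_n^{(n)}$. Each
request sends the requested object to the top. The search-cost is the
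position at which that object was found.

Large-$n$ limits of the stationary search-cost were obtained by Fagin
\cite{Fagin}, in the language of caching, by Fill \cite{Fill}, by
Jelenkovi\'c \cite{Jelen} and, for i.i.d.\ weights, by Barrera, Huillet and
Paroissin \cite{BHP}. The transient limit is due to Barrera and Fontbona
\cite[Theorems 3.2 and 3.3]{BF}. They start from the exact formulas of Fill
and Holst \cite{FH} and approximate the resulting products by functionals of
an empirical measure. Separate arguments then deal with the equilibrium
part, the exchangeable ordering and the monotone orderings.

A second route, for deterministic rates, was found by Hattori and Hattori
\cite{HH1,HH2}, who deduce the search-cost from a hydrodynamic limit for the
joint empirical law of rate and position. That limit was refined by Hariya
et al.\ \cite{HHHNTK}, and tagged objects were studied by Nagahata
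\cite{Nag}. The proofs in \cite{HH1,HHHNTK} treat the head and the tail of
the list separately, and locate objects by inverting characteristic curves.

Here we prove the theorems of \cite{BF} by one coupling. Give an object the
\emph{key} $u$ if its last request was $u$ time units ago. If it has not been
requested by time $t$, give it the key $t+v$, where $v\in(0,1)$ records its
initial place. The list is sorted by key. We name the objects so that, as
$n\to\infty$, their keys converge to i.i.d.\ variables $K_1,K_2,\ldots$ with
a continuous distribution function $F$. The relative position of object $1$
then tends to $F(K_1)$. Weighting this object by its request rate gives all
the formulas. No product expansion, concentration inequality or inversion of
$F$ is needed, and the three initial orderings differ only in the choice of
one uniform variable.

Several ingredients are known. The description of the list by independent
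exponential ages is that of \cite{FH}. For the stationary list, which is a
size-biased permutation, it goes back to Gordon \cite{Gordon}, and Pitman and
Tran \cite{PT} exploit the fact that i.i.d.\ weights give i.i.d.\ keys. The
stationary form of the limit $F(K_1)$ appears in Borga, Chatterjee and
Diaconis \cite[Section~2.1]{BCD}, where it is derived from Hoeffding's
inequality. Comparison with i.i.d.\ copies driven by the same randomness is
a standard device for mean field models \cite{Szn}. What we add is a
coupling by ranks that carries the i.i.d.\ argument over to general weights
and to finite times.

Section~\ref{sec2} defines the process and the keys. Section~\ref{sec3}
states the two theorems, explains the correction needed for atoms, and gives
a consequence and two examples. The proofs occupy Section~\ref{sec4}, and
Section~\ref{sec5} comments on their scope.

Throughout, $0/0:=0$, and monotonicity is meant in the weak sense. Recall
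that convergence in law to a constant is convergence in probability.

\section{Notation and a preliminary result}\label{sec2}

Let $\mathbf w^{(n)}=(w_1^{(n)},\ldots,w_n^{(n)})$ be a deterministic or
random vector with nonnegative entries, and put
\[
p_i^{(n)}=w_i^{(n)}\Big/\sum_{j=1}^n w_j^{(n)}.
\]
Given the weights and the initial list, the objects are requested at the
points of independent Poisson processes with rates $p_i^{(n)}$. Let $R_t$ be
the set of objects requested during $[0,t)$. Let $I_t$ be the first object
requested from time $t$ on, and $S^{(n)}(t)$ its position just before that
request. Following \cite{BF}, we split the Laplace transform of the
search-cost into an \emph{equilibrium} and an \emph{out-of-equilibrium}
part:
\[
A_n(t,\lambda)=\E\bigl(e^{-\lambda S^{(n)}(t)}\1_{\{I_t\in R_t\}}\bigr),
\qquad
B_n(t,\lambda)=\E\bigl(e^{-\lambda S^{(n)}(t)}\1_{\{I_t\notin R_t\}}\bigr).
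\]
If all weights vanish there is no request, and we set $S^{(n)}(t)$ and both
indicators equal to $0$.

For fixed $t\ge0$, define the key function, for $x\ge0$, $v\in(0,1)$ and
$z>0$, by
\[
\kappa(x,v,z)=
\begin{cases}
z/x,&\text{if } z<tx,\\
t+v,&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{prop:keys}
Let $n$ objects be requested at rates $x_1,\ldots,x_n\ge0$, and be listed at
time $0$ in increasing order of distinct marks $v_1,\ldots,v_n\in(0,1)$. Put
$k_i=\kappa(x_i,v_i,\xi_i)$, where the $\xi_i$ are independent standard
exponential variables. The list at time $t$ and the set $R_t$ have the same
joint law as the list sorted by increasing $k_i$ and the set
$\{i:k_i<t\}$. If $\sum_jx_j>0$, then $I_t$ is independent of this pair and
equals $i$ with probability $x_i/\sum_jx_j$.
\end{prop}

\begin{proof}
Seen backward from time $t$, the requests for object $i$ still form a
Poisson process of rate $x_i$. We may thus take the time since its last
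request to be $\xi_i/x_i$ when $\xi_i<tx_i$, there being no request
otherwise. Under the MtF rule the requested objects come first, the most
recent on top, and the others follow in their initial order. This is the
order of the $k_i$. The last claim holds because Poisson processes have
independent increments.
\end{proof}

\section{Main statements, a consequence and examples}\label{sec3}

The hypothesis on the weights is that of \cite{BF}.

\begin{defi}[Condition LLN-$P$]
Let $P$ be a probability measure on $\R_+=[0,\infty)$ with mean
$\mu\in(0,\infty)$. The weights satisfy LLN-$P$ if, for some positive random
variables $Z_n$,
\[
\hat\nu^{(n)}:=\frac1n\sum_{i=1}^n\delta_{Z_nw_i^{(n)}}\longrightarrow P
\qquad\text{and}\qquad
m_n:=\frac1n\sum_{i=1}^nZ_nw_i^{(n)}\longrightarrow\mu
\]
in law, measures being given the weak topology.
\end{defi}

Write $\phi(u)=\int e^{-ux}P(dx)$, so that
$|\phi'(u)|=\int xe^{-ux}P(dx)$ for $u\ge0$.

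\begin{Th}\label{th:eq}
Assume LLN-$P$. For any initial lists and all $t,\lambda\ge0$,
\[
\lim_{n\to\infty}A_n(n\mu t,\lambda/n)
=\frac1\mu\int_0^t\int_{\R_+}x^2e^{-xu}P(dx)\,e^{-\lambda(1-\phi(u))}\,du .
\]
\end{Th}

For the other part, let object $i$ start at position $i$. We say that
LLN-$P$-ex, LLN-$P^-$ or LLN-$P^+$ holds if LLN-$P$ holds and every
$\mathbf w^{(n)}$ is, respectively, exchangeable, a.s.\ decreasing or a.s.\
increasing.

\begin{Th}\label{th:out}
Let $t,\lambda\ge0$ and
\[
c(x):=\int_0^1\exp\bigl\{-\lambda\theta e^{-xt}P(\{x\})\bigr\}\,d\theta .
\]
The limit $L=\lim_{n\to\infty}B_n(n\mu t,\lambda/n)$ exists in each of the
following cases.
\begin{enumerate}
\item[(i)] Under LLN-$P$-ex,
\[
L=\frac{|\phi'(t)|}{\mu}\,e^{-\lambda(1-\phi(t))}
\int_0^1e^{-\lambda\phi(t)v}\,dv .
\]
\item[(ii)] Under LLN-$P^-$,
\[
L=\frac{e^{-\lambda(1-\phi(t))}}{\mu}\int_{\R_+}xe^{-xt}
\exp\Bigl\{-\lambda\int_{(x,\infty)}e^{-yt}P(dy)\Bigr\}\,c(x)\,P(dx).
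\]
\item[(iii)] Under LLN-$P^+$,
\[
L=\frac{e^{-\lambda(1-\phi(t))}}{\mu}\int_{\R_+}xe^{-xt}
\exp\Bigl\{-\lambda\int_{[0,x)}e^{-yt}P(dy)\Bigr\}\,c(x)\,P(dx).
\]
\end{enumerate}
\end{Th}

\begin{rem}\label{rem:atoms}
Theorem~\ref{th:eq} and Theorem~\ref{th:out}(i) are the statements of
\cite{BF}. In \cite[Theorem~3.3]{BF}, formulas (ii) and (iii) are printed
without $c(x)$, and with $\int_0^x$ as the inner integral of (iii). If $P$
has no atom in $(0,\infty)$, then $c=1$ on that interval and our formulas
are the printed ones. Otherwise the printed formulas fail, as
example~(1) below shows. The slip is only in passing from quantiles back to
$P$: the quantile expression reached in the proof in \cite{BF} agrees with
ours.
\end{rem}

Both theorems are proved in Section~\ref{sec4}. To state their main
consequence, let $\sigma_t$, for $0\le t\le\infty$, be the image under
$1-\phi$ of the measure $\mu^{-1}\phi''(u)\,du$ on $(0,t)$. The probability
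measure $\sigma_\infty$ is the stationary limit found in \cite{BHP}.

\begin{coro}
In each case of Theorem~\ref{th:out}, $S^{(n)}(n\mu t)/n$ converges in law
to a variable $S(t)$. Its law is the sum of $\sigma_t$, which is carried by
$[0,1-\phi(t)]$, and of a measure of mass $|\phi'(t)|/\mu$ carried by
$[1-\phi(t),1]$. Moreover,
$\|\operatorname{law}(S(t))-\sigma_\infty\|_{\mathrm{TV}}\le2|\phi'(t)|/\mu$.
\end{coro}

\begin{proof}
The limit in Theorem~\ref{th:eq} is the Laplace transform of $\sigma_t$,
which has mass $1-|\phi'(t)|/\mu$. Each formula for $L$ integrates
$e^{-\lambda s}$ over values $s\in[1-\phi(t),1]$, with total mass
$|\phi'(t)|/\mu$. Since $\PP(m_n=0)\to0$, the continuity theorem gives the
convergence. Finally, $\operatorname{law}(S(t))$ and $\sigma_\infty$ both
exceed $\sigma_t$ by a positive measure of mass $|\phi'(t)|/\mu$.
\end{proof}

\subsection{Examples}

(1) Let $w_i^{(n)}=1$. All three hypotheses hold with $P=\delta_1$, and the
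search-cost is uniform on $\{1,\ldots,n\}$. The three formulas above all
give $L=\int_{1-e^{-t}}^1e^{-\lambda s}\,ds$. Without the factor $c$,
formula (ii) gives $e^{-t}e^{-\lambda(1-e^{-t})}$. The printed (iii) gives
either this value or $e^{-t}e^{-\lambda}$, according to whether $\int_0^x$
excludes or includes $x$. Both values are wrong for $\lambda>0$.

\smallskip\noindent
(2) Let $P=(1-b)\delta_0+b\delta_1$ with $0<b<1$. Under LLN-$P^-$, $S(t)$ is
uniform on $[0,b]$. Under LLN-$P^+$, it is uniform on
$[0,b(1-e^{-t})]\cup[1-be^{-t},1]$. The gap is filled by the objects of
negligible rate.

\section{A coupling with independent objects and proofs of
Theorems~\ref{th:eq} and~\ref{th:out}}\label{sec4}

Fix $t,\lambda\ge0$ and assume LLN-$P$. Observing the chain at time $n\mu t$
amounts to observing it at time $t$ with the rates $n\mu p_i^{(n)}$, and we
use this time scale. Let $H$ be the distribution function of $P$ and
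$q(u)=\inf\{y:H(y)\ge u\}$ its quantile function.

Take i.i.d.\ triples $(U_i,V_i,\xi_i)$, $i\ge1$, independent of all the
weights. Here $U_i$ and $V_i$ are uniform on $(0,1)$, $\xi_i$ is a standard
exponential variable independent of $(U_i,V_i)$, and
\[
\text{(i) $V_i$ is independent of $U_i$},\qquad
\text{(ii) $V_i=1-U_i$},\qquad
\text{(iii) $V_i=U_i$}
\]
in the three cases of Theorem~\ref{th:out}. We rebuild the list of length
$n$ as follows.
\begin{itemize}
\item If $U_i$ is the $r$th smallest of $U_1,\ldots,U_n$, object $i$
receives the $r$th smallest of the rates $n\mu p_1^{(n)},\ldots,n\mu
p_n^{(n)}$. Call this rate $X_i^n$.
\item At time $0$ the objects are listed by increasing $V_i$.
\end{itemize}
Read along the initial list, the rates are in (i) uniformly random, (ii)
decreasing or (iii) increasing order. Their law is therefore that of the
original model, which is all that $B_n$ depends on. As for $A_n$, it does
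not depend on the initial order, because the marks play no role in the
position of an object of $R_t$. For Theorem~\ref{th:eq} we may thus use any
of the three choices.

Define
\[
X_i=q(U_i),\qquad K_i=\kappa(X_i,V_i,\xi_i),\qquad
K_i^n=\kappa(X_i^n,V_i,\xi_i).
\]
The $X_i$ have law $P$, the $K_i$ are i.i.d., and the whole construction is
symmetric in the indices $1,\ldots,n$. By Proposition~\ref{prop:keys}, we
may take the position of object $i$ at time $t$ to be
\[
S_i^n=\#\{j\le n:K_j^n\le K_i^n\},
\]
and this object is the next one requested with probability $X_i^n/(n\mu)$.
Summing over $i$ and using symmetry,
\begin{equation}\label{eq:AB}
\begin{aligned}
A_n(n\mu t,\lambda/n)&=\mu^{-1}\,\E\bigl(X_1^n\,e^{-\lambda S_1^n/n}\,
\1_{\{K_1^n<t\}}\bigr),\\
B_n(n\mu t,\lambda/n)&=\mu^{-1}\,\E\bigl(X_1^n\,e^{-\lambda S_1^n/n}\,
\1_{\{K_1^n\ge t\}}\bigr).
\end{aligned}
\end{equation}
Integrating out $\xi_1$ gives the distribution function $F$ of $K_1$. For
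$0\le u\le t$ and $0\le v\le1$,
\begin{equation}\label{eq:F}
F(u)=1-\phi(u),\qquad F(t+v)=1-\phi(t)+h(v),\qquad
h(v):=\E\bigl(e^{-tX_1}\1_{\{V_1\le v\}}\bigr).
\end{equation}
In particular $F$ is continuous, since $V_1$ is uniform. Two lemmas allow
us to pass to the limit in \eqref{eq:AB}.

\begin{lem}\label{lem:rate}
$\E|X_1^n-X_1|\to0$.
\end{lem}

\begin{proof}
Let $y>0$ be a continuity point of $H$, and let $G_n(y)$ be the fraction of
the $n$ rates that are at most $y$. When $m_n>0$ we have
$G_n(y)=\hat\nu^{(n)}([0,ym_n/\mu])$. Since $m_n/\mu\to1$, comparison with
continuity points on either side of $y$ shows that $G_n(y)\to H(y)$ in
probability. By the law of large numbers,
$\rho_n:=n^{-1}\#\{j\le n:U_j\le U_1\}\to U_1$ a.s. Hence
\[
\PP(X_1^n\le y<X_1)=\PP\bigl(\rho_n\le G_n(y),\ U_1>H(y)\bigr)
\longrightarrow0 .
\]
The rates sum to at most $n\mu$, so $\E X_1^n\le\mu=\E X_1$. As in
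Scheff\'e's lemma, it follows that
\[
\E|X_1^n-X_1|\le2\,\E(X_1-X_1^n)^+
=2\int_0^\infty\PP(X_1^n\le y<X_1)\,dy\longrightarrow0,
\]
the integrand being dominated by the integrable function $\PP(X_1>y)$.
\end{proof}

\begin{lem}\label{lem:pos}
In probability, $\1_{\{K_1^n<t\}}\to\1_{\{K_1<t\}}$ and $S_1^n/n\to F(K_1)$.
\end{lem}

\begin{proof}
The function $\kappa$ is continuous off the set $\{z=tx\}$, and
$\PP(\xi_i=tX_i)=0$. So Lemma~\ref{lem:rate} and symmetry give $K_i^n\to
K_i$ in probability for $i=1,2$. As $F$ is continuous, a.s.\ $K_1\ne t$ and
$K_1\ne K_2$. The first fact gives the first claim. The second one,
with symmetry, gives
\[
\E\Bigl|\frac{S_1^n}{n}-\frac1n\sum_{j=1}^n\1_{\{K_j\le K_1\}}\Bigr|
\le\E\bigl|\1_{\{K_2^n\le K_1^n\}}-\1_{\{K_2\le K_1\}}\bigr|
\longrightarrow0 .
\]
The average on the left tends a.s.\ to $F(K_1)$, by the law of large numbers
applied conditionally on $K_1$.
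\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:eq} and~\ref{th:out}]
Drop the index $1$ from $X_1,U_1,V_1,K_1$. In \eqref{eq:AB}, the factor
$X_1^n$ converges in $L^1$, while the others are bounded and converge in
probability. Therefore
\[
A_n(n\mu t,\lambda/n)\to\mu^{-1}\E\bigl(Xe^{-\lambda F(K)}\1_{\{K<t\}}\bigr),
\qquad
B_n(n\mu t,\lambda/n)\to\mu^{-1}\E\bigl(Xe^{-\lambda F(K)}\1_{\{K\ge t\}}\bigr).
\]
It remains to evaluate these limits by \eqref{eq:F}. Given $(X,V)$, the key
$K$ has density $Xe^{-Xu}$ on $(0,t)$, where $F(u)=1-\phi(u)$. This is
Theorem~\ref{th:eq}. With the remaining probability $e^{-tX}$ the key equals
$t+V$, so
\begin{equation}\label{eq:L}
L=\mu^{-1}e^{-\lambda(1-\phi(t))}\,\E\bigl(Xe^{-tX}e^{-\lambda h(V)}\bigr).
\end{equation}
In case (i), $V$ is independent of $X$ and $h(v)=\phi(t)v$, which gives the
stated formula. In cases (ii) and (iii), respectively,
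\begin{align*}
h(V)&=\int_U^1e^{-tq(r)}\,dr
=\int_{(X,\infty)}e^{-ty}P(dy)+\bigl(H(X)-U\bigr)e^{-tX},\\
h(V)&=\int_0^Ue^{-tq(r)}\,dr
=\int_{[0,X)}e^{-ty}P(dy)+\bigl(U-H(X-)\bigr)e^{-tX},
\end{align*}
because $q$ equals $x$ between $H(x-)$ and $H(x)$, is smaller to the left
and is larger to the right. Given $X=x$, each of $H(x)-U$ and $U-H(x-)$ is
uniform on $[0,P(\{x\})]$, and so vanishes unless $x$ is an atom.
Integrating it out in \eqref{eq:L} produces the factor $c(x)$.
\end{proof}

\section{Concluding remarks}\label{sec5}

The two lemmas make no use of the joint law of $(U_i,V_i)$. Formula
\eqref{eq:L} therefore holds for initial lists built in the same way from
any pair of uniform variables, such as a noisy ranking by popularity. By
symmetry, Lemma~\ref{lem:pos} also shows that the relative positions of
objects $1,\ldots,k$ at time $t$ converge to the independent variables
$F(K_1),\ldots,F(K_k)$; compare \cite{Nag}.

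The argument gives no rate of convergence in $n$, and it does not give the
almost sure hydrodynamic limit of \cite{HHHNTK}. The convergence of the
means to the finite mean of $P$ is essential in Lemma~\ref{lem:rate}. Thus,
as in \cite{BF}, the Zipf weights $i^{\alpha}$ with $\alpha\le-1$ are not
covered.

\begin{thebibliography}{99}

\bibitem{BF} Barrera, J. and Fontbona, J. (2010). The limiting
move-to-front search-cost in law of large numbers asymptotic regimes.
\textit{Ann. Appl. Probab.} \textbf{20} 722--752. arXiv:math/0611882.

\bibitem{BHP} Barrera, J., Huillet, T. and Paroissin, C. (2006). Limiting
search cost distribution for the move-to-front rule with random request
probabilities. \textit{Oper. Res. Lett.} \textbf{34} 557--563.

\bibitem{BCD} Borga, J., Chatterjee, S. and Diaconis, P. (2025). Permuton
and local limits for the Luce model. arXiv:2509.07729.

\bibitem{Fagin} Fagin, R. (1977). Asymptotic miss ratios over independent
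references. \textit{J. Comput. System Sci.} \textbf{14} 222--250.

\bibitem{Fill} Fill, J. A. (1996). Limits and rates of convergence for the
distribution of search cost under the move-to-front rule. \textit{Theoret.
Comput. Sci.} \textbf{164} 185--206.

\bibitem{FH} Fill, J. A. and Holst, L. (1996). On the distribution of search
cost for the move-to-front rule. \textit{Random Structures Algorithms}
\textbf{8} 179--186.

\bibitem{Gordon} Gordon, L. (1983). Successive sampling in large finite
populations. \textit{Ann. Statist.} \textbf{11} 702--706.

\bibitem{HHHNTK} Hariya, Y., Hattori, K., Hattori, T., Nagahata, Y.,
Takeshima, Y. and Kobayashi, T. (2011). Stochastic ranking process with time
dependent intensities. \textit{Tohoku Math. J.} \textbf{63} 77--111.

\bibitem{HH1} Hattori, K. and Hattori, T. (2009). Existence of an infinite
particle limit of stochastic ranking process. \textit{Stochastic Process.
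Appl.} \textbf{119} 966--979.

\bibitem{HH2} Hattori, K. and Hattori, T. (2009). Hydrodynamic limit of
move-to-front rules and search cost probabilities. arXiv:0908.3222.

\bibitem{Jelen} Jelenkovi\'c, P. R. (1999). Asymptotic approximation of the
move-to-front search cost distribution and least-recently used caching fault
probabilities. \textit{Ann. Appl. Probab.} \textbf{9} 430--464.

\bibitem{Nag} Nagahata, Y. (2013). Tagged particle dynamics in stochastic
ranking process. \textit{Kodai Math. J.} \textbf{36} 397--408.

\bibitem{PT} Pitman, J. and Tran, N. M. (2015). Size-biased permutation of a
finite sequence with independent and identically distributed terms.
\textit{Bernoulli} \textbf{21} 2484--2512.

\bibitem{Szn} Sznitman, A.-S. (1991). Topics in propagation of chaos. In
\textit{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}. Lecture
Notes in Math. \textbf{1464} 165--251. Springer, Berlin.

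\end{thebibliography}

\end{document}
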